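\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[top=22mm,bottom=22mm,left=22mm,right=22mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ma}{\mathcal}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\wt}{\mathrm{wt}}

\begin{document}
\title{Supersaturation densities of sparse hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent The $(7,4)$-conjecture of Brown, Erd\H{o}s and S\'os asserts that for every $c>0$, every large $n$-vertex $3$-uniform hypergraph with $cn^2$ edges has four edges on at most seven vertices. A random hypergraph of this size has $\Theta(n^3)$ such quadruples, and in the $(6,3)$-problem the removal lemma guarantees the random order of magnitude for every $c>0$.

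We solve the counting version of the $(7,4)$-problem, and show that its threshold is not zero but exactly $1/18$. If $c>1/18$ there are always $\Omega(n^3)$ quadruples of edges on at most seven vertices, whereas if $c<1/18$ there can be as few as $o(n^3)$. In particular,
$$f_3(n,7,4)\le\Big(\frac1{18}+o(1)\Big)n^2,$$
and no argument that produces $\Omega(n^3)$ configurations can improve this bound. For every uniformity $r\ge3$ we prove that the corresponding threshold is positive and at most $\frac{3r-5}{2r^2(r-1)^2(r-2)}$, and that a hypergraph with $\Omega(n^2)$ edges can contain as few as $n^{3-\Omega(1/\log\log n)}$ configurations.

The lower bounds come from two constructions. The first lifts an arbitrary Latin square to a larger one whose edges have a $2$-coloring with very few monochromatic configurations. The second is algebraic and uses a space of functions built from a linear code.
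\end{abstract}

\section{Introduction}\label{intro}

\noindent Once a graph or hypergraph is dense enough to contain a given configuration, it usually contains many copies of it. This phenomenon, called supersaturation by Erd\H{o}s and Simonovits \cite{ES}, underlies many of the proofs in extremal combinatorics. Here we study it for a Tur\'an-type problem of Brown, Erd\H{o}s and S\'os \cite{BES}.

An {\it $r$-graph} $\ma{H}$ is a family of $r$-subsets, called {\it edges}, of a vertex set $V(\ma{H})$. It is {\it linear} if distinct edges have at most one common vertex. Let $f_r(n,v,e)$ be the largest size of an $n$-vertex $r$-graph in which no $e$ edges span $v$ or fewer vertices. For fixed $r>k\ge2$ and $e\ge 3$ it was shown in \cite{BES} that
$$f_r(n,er-(e-1)k,e)=\Theta(n^k).$$
The leading constant, which Shangguan and Tamo \cite{ST} named the degenerate Turán density, has been studied intensively in recent years (see, e.g. \cite{DP,Glock,GJKKLP,Shangguan,ST}). Allowing one more vertex is expected to change the order of magnitude.

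\begin{conjecture}[see \cite{AS,BES}]\label{bes}
For fixed integers $r>k\ge2$ and $e\ge3$,
$$f_r(n,er-(e-1)k+1,e)=o(n^k).$$
\end{conjecture}

Ruzsa and Szemer\'edi \cite{RS} proved that $f_3(n,6,3)=o(n^2)$. The next case, whether $f_3(n,7,4)=o(n^2)$, is the {\it $(7,4)$-problem}, and it has been open for about fifty years.

We consider $k=2$, the case to which Conjecture \ref{bes} reduces by taking links. A set of $e$ edges of an $r$-graph is called an {\it $e$-configuration} if it spans at most $e(r-2)+3$ vertices. Let $g_r(n,m,e)$ be the minimum number of $e$-configurations in an $n$-vertex $r$-graph with at least $m$ edges. For fixed $c>0$, choosing $\lceil cn^2\rceil$ edges at random gives
\begin{equation}\label{random}
g_r(n,cn^2,e)=O\big(n^{e(r-2)+3}\cdot n^{-e(r-2)}\big)=O(n^3).
\end{equation}
We therefore define the {\it supersaturation density}
$$\sigma(r,e):=\sup\big\{c\ge0:\ g_r(n,cn^2,e)=o(n^3)\big\}.$$
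The triangle removal lemma shows that $\sigma(r,3)=0$, and this is how the case $k=2$, $e=3$ of Conjecture \ref{bes} is proved \cite{EFR,RS}. It is natural to hope that the next case can be settled in the same way.

\begin{question}\label{question}
Is $\sigma(r,4)=0$? If not, what is its value?
\end{question}

We answer the first part in the negative for every $r\ge3$, and determine the value for $r=3$. Our hypergraphs do contain some $4$-configurations, so Conjecture \ref{bes} itself remains open. The results are stated in the next two subsections.

\vspace{5pt}

\noindent{\it\textbf{Notations.}} We write $[r]=\{1,\ldots,r\}$. Asymptotic notation refers to $n\to\infty$, and implied constants may depend on $r$, $e$ and $c$. The symbol $\E$ denotes the average over independent uniformly random vertices.

\subsection{The exact value of $\sigma(3,4)$}

\noindent Our main result is the following.

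\begin{theorem}\label{main}
We have $\sigma(3,4)=\frac1{18}$. More precisely, for fixed $c>0$,
$$g_3(n,cn^2,4)=\begin{cases}\Theta(n^3)&\text{if }c>1/18,\\[2pt] O\big(n^3/\sqrt{\log n}\big)&\text{if }c<1/18.\end{cases}$$
\end{theorem}

The first line implies that
\begin{equation}\label{f74}
f_3(n,7,4)\le\Big(\frac1{18}+o(1)\Big)n^2,
\end{equation}
which as far as we know is the best upper bound for the $(7,4)$-problem. The second line shows that no argument whose conclusion is the existence of $\Omega(n^3)$ configurations can lower the constant in \eqref{f74}. If the $(7,4)$-conjecture is true, then for all $0<c<1/18$ its configurations are unavoidable and yet can be much rarer than in a random hypergraph.

By a {\it Latin square of order $N$} we mean a $3$-partite $3$-graph with parts of size $N$, in which any two vertices from different parts lie in exactly one edge. The lower bound $\sigma(3,4)\ge1/18$ follows from a statement of Ramsey type.

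\begin{lemma}\label{latin}
Let $m\ge3$ and $s\ge1$ be integers, and let $N=sm2^{2m+\binom m2}$. There is a Latin square of order $N$ whose edges can be colored with two colors, each used $N^2/2$ times, so that at most $3N^3/(2m)$ of its $4$-configurations are monochromatic.
\end{lemma}

The proof of Lemma \ref{latin} has the following three steps.

\begin{construction}\label{outline1}
Let $\ma{L}$ be any Latin square of order $m$.
\begin{itemize}
\item[\rm(1)] Replace each vertex of $\ma{L}$ by many copies, each labeled by a binary vector. Color a pair of copies by the sum of two bits, one taken from each label (see Subsection \ref{labels}).
\item[\rm(2)] Above each edge of $\ma{L}$, place a Latin square defined by linear equations in the labels (see Subsection \ref{lifting}).
\item[\rm(3)] Add up two of these equations to show that a monochromatic $4$-configuration must contain two intersecting edges that lie above the same edge of $\ma{L}$ (see Subsection \ref{counting}).
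\end{itemize}
\end{construction}

\subsection{Lower and upper bounds for $\sigma(r,4)$}

\noindent The same phenomenon occurs in every uniformity. Moreover, at the price of a smaller density, the saving over $n^3$ can be made almost polynomial.

\begin{theorem}\label{second}
For every fixed $r\ge3$,
$$0<\sigma(r,4)\le\frac{3r-5}{2r^2(r-1)^2(r-2)}.$$
In fact, there is a constant $c=c(r)>0$ such that $g_r(n,cn^2,4)\le n^{3-c/\log\log n}$ for all sufficiently large $n$.
\end{theorem}

The construction behind this theorem also gives $\sigma(3,5)>0$ (see Remark \ref{five}). We do not know the value of $\sigma(r,4)$ for any $r\ge4$, or whether $\sigma(3,e)>0$ for any $e\ge6$.

\begin{construction}\label{outline2}
Let $\ma{W}$ be a small space of functions on $\F_q^D$ that is invariant under translations and dilations, and contains the weight function of a good linear code.
\begin{itemize}
\item[\rm(1)] Start with the $r$-partite $r$-graph of all $r$-term progressions in $\F_q^D$, and label the copies of each vertex by functions from $\ma{W}$.
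\item[\rm(2)] In each lifted edge, require that suitable triples of labels add up to the weight function.
\item[\rm(3)] Keep a lifted edge only if its labels are small at the common difference of its progression. A $4$-configuration then forces a codeword to have small weight, and hence to be zero.
\end{itemize}
\end{construction}

The upper bounds in Theorems \ref{main} and \ref{second} are the case $e=4$ of the next result.

\begin{theorem}\label{upper}
Fix integers $r\ge3$, $e\ge4$ and a real number
$$c>\frac{(e-3)(3r-5)}{2r^2(r-1)^2(r-2)}.$$
Then every linear $r$-graph with $n$ vertices and at least $cn^2$ edges contains $\Omega(n^3)$ $e$-configurations. For $e=4$ the same holds for every $r$-graph, linear or not.
\end{theorem}

\subsection{Outline of the paper}

\noindent Section \ref{related} compares our results with earlier work on Conjecture \ref{bes}. Theorem \ref{upper} is proved in Section \ref{secupper}. The constructions for Theorems \ref{main} and \ref{second} are given in Sections \ref{secmain} and \ref{secsecond}, respectively.

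\section{Related work}\label{related}

\subsection{Dense linear hypergraphs}

\noindent The {\it linear density} of a linear $r$-graph is the proportion of pairs of vertices that lie in an edge. Shapira and Tyomkyn \cite{ShT} introduced an auxiliary graph on pairs of intersecting edges, or bow-ties, to prove a Ramsey variant of Conjecture \ref{bes}. Building on this, Keevash and Long \cite{KL} showed that any fixed linear density forces an $e$-configuration once $r$ is large. Santos and Tyomkyn \cite{SaT} showed that for $r=3$ a linear density above $4/5$ suffices; see also the recent counting argument of Gishboliner and Solymosi \cite{GS}.

In this language, Theorem \ref{main} says that the counting threshold for $r=3$ and $e=4$ is at linear density $1/3$. Theorem \ref{upper} gives a threshold of order at most $e/r^2$ in general. Like the bow-tie arguments, our proof compares the number of triangles with the number of bow-ties. The new ingredient is Claim \ref{local}, which uses only those bow-ties whose two edges meet a common part of a regular partition.

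\subsection{Removal lemmas and groups}

\noindent The hypergraph removal lemma proves Conjecture \ref{bes} whenever $e\le k+1$ \cite{GeS,NRS}. Conlon, Gishboliner, Levanzov and Shapira \cite{CGLS} used it to show that $f_3(n,e+O(\log e/\log\log e),e)=o(n^2)$. Lower bounds of the form $n^{2-o(1)}$ on $f_3(n,e+3,e)$ are known for $3\le e\le8$ \cite{GeS,KSW,RS}.

Solymosi \cite{Solymosi} proved the $(7,4)$-conjecture for triple systems contained in the multiplication table of a finite group, and Nenadov, Sudakov and Tyomkyn \cite{NST} extended this to all $e$. In the table of a cyclic group, the corners of an axis-parallel square form a $4$-configuration. The multidimensional Szemer\'edi theorem therefore gives $\Omega(n^3)$ of them in every subset of positive density. Lemma \ref{latin} shows that this counting statement fails for general Latin squares, even for the two classes of a $2$-coloring.

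\section{Proof of Theorem \ref{upper}}\label{secupper}

\noindent A {\it bow-tie} in a linear $r$-graph is a pair of distinct edges $A,B$ with a common vertex $z$. A {\it cross pair} of this bow-tie is a pair $\{x,y\}$ with $x\in A\setminus\{z\}$ and $y\in B\setminus\{z\}$, and a {\it bridge} is an edge containing a cross pair. By linearity, each bridge contains exactly one cross pair, and each cross pair lies in at most one bridge. A bow-tie together with $e-2$ bridges spans at most
$$2r-1+(e-2)(r-2)=e(r-2)+3$$
vertices, and so forms an $e$-configuration.

For $g:V^2\to\mathbb{R}$, let $\|g\|_\square$ be the maximum of $|\E\, g(x,y)\alpha(x)\beta(y)|$ over all $\alpha,\beta:V\to[0,1]$. It is attained at indicator functions. We use the following standard form of the regularity lemma (see \cite{AFKS,FK}), and recall its short proof.

\begin{lemma}\label{regularity}
For every $\epsilon>0$ there is $K_0$ with the following property. For every finite set $V$ and every symmetric $G:V^2\to\{0,1\}$, there are a partition $\ma{P}$ of $V$ into $K\le K_0$ parts and a decomposition $G=W+f+g$ such that $W$ is obtained by averaging $G$ over each product of two parts, and
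$$\E|f|\le\epsilon,\qquad\|g\|_\square\le\epsilon/K^2.$$
\end{lemma}

\begin{proof}
Write $W_{\ma{P}}$ for the average of $G$ with respect to $\ma{P}$. If $\|G-W_{\ma{P}}\|_\square>\eta$, then refining $\ma{P}$ by the two sets that witness this increases $\E W_{\ma{P}}^2\in[0,1]$ by more than $\eta^2$. Hence $\ma{P}$ has a refinement $\ma{P}'$ with at most $4^{1/\eta^2}|\ma{P}|$ parts and $\|G-W_{\ma{P}'}\|_\square\le\eta$.

Starting from the trivial partition, obtain $\ma{P}_{i+1}$ from $\ma{P}_i$ in this way with $\eta=\epsilon/|\ma{P}_i|^2$. The numbers $\E(W_{\ma{P}_{i+1}}-W_{\ma{P}_i})^2$ sum to at most $1$, so one of the first $\lceil\epsilon^{-2}\rceil$ of them is at most $\epsilon^2$. For this $i$ take $\ma{P}=\ma{P}_i$, $f=W_{\ma{P}_{i+1}}-W_{\ma{P}_i}$ and $g=G-W_{\ma{P}_{i+1}}$.
\end{proof}

\noindent{\it\textbf{Proof of Theorem \ref{upper}.}}
Suppose the statement fails. Then along a sequence of values of $n$ there are $r$-graphs $\ma{H}$ with $n$ vertices, at least $cn^2$ edges and $o(n^3)$ $e$-configurations, where $\ma{H}$ is linear unless $e=4$.

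We first reduce the case $e=4$ to linear $r$-graphs. Take a maximal collection of disjoint pairs of edges $\{A,B\}$ with $|A\cap B|\ge2$, and assign to each pair a vertex of $A\cap B$. Two pairs assigned to the same vertex span at most $2(2r-2)-1=4r-5$ vertices, and each $4$-configuration arises in this way at most three times. By convexity the collection has $o(n^2)$ pairs. Deleting their edges leaves a linear $r$-graph. After slightly decreasing $c$, we may therefore assume that $\ma{H}$ is linear.

Put $t=e-3$, and call a bow-tie {\it rich} if it has more than $t$ bridges. Every rich bow-tie lies in an $e$-configuration, so there are $o(n^3)$ of them. Let $G(x,y)=1$ if $x\ne y$ and some edge contains both $x$ and $y$, and let $G(x,y)=0$ otherwise. When $G(x,y)=1$ we denote this edge by $A_{xy}$. A triple $(z,x,x')$ with $G(z,x)=G(z,x')=1$ is {\it exceptional} if either $A_{zx}=A_{zx'}$, or these two edges form a rich bow-tie. There are $o(n^3)$ exceptional triples.

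Fix $0<\delta<1$, and apply Lemma \ref{regularity} with $\epsilon=\delta^3$. Define
$$d(x)=\E_yW(x,y),\qquad\rho=\E\, d(x)=\frac{r(r-1)|\ma{H}|}{n^2},$$
and
$$S=\E\, d(x)^2,\qquad Q=\E\, d(x)W(x,y)^2,\qquad T=\E\, W(x,y)W(y,z)W(z,x).$$
Note that $S\ge\rho^2\ge c^2$. We will repeatedly use the identity $\E\, G\Phi=\E\, W\Phi$, which holds whenever $\Phi$ is constant on each product of two parts.

Consider the ordered triples $(z,x,y)$ with $G(z,x)G(z,y)G(x,y)=1$. Unless such a triple is exceptional, $(A_{zx},A_{zy})$ is an ordered bow-tie with at most $t$ bridges, and $A_{xy}$ is one of them. A vertex $z$ lies in $\frac1{r-1}\sum_xG(z,x)$ edges, and therefore
$$\E\, G(z,x)G(z,y)G(x,y)\le\frac t{(r-1)^2}\E\, G(z,x)G(z,y)+o(1).$$
Since $\|G-W\|_\square\le2\epsilon$, replacing the factors $G$ by $W$ one at a time gives
\begin{equation}\label{triangles}
T\le\frac t{(r-1)^2}S+O(\delta)+o(1).
\end{equation}

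The main step is the following bound on $Q$.

\begin{claim}\label{local}
$\displaystyle Q\le\frac t{2(r-2)}S+4\delta+o(1)$.
\end{claim}

We first finish the proof using the claim. Expanding the square shows that
$$\sum_{A\in\ma{H}}\E_z\Big(\sum_{x\in A}W(x,z)\Big)^2=n^2\Big(\frac Q{r-1}+T\Big).$$
By two applications of the Cauchy--Schwarz inequality, the left-hand side is at least
$$\sum_{A\in\ma{H}}\Big(\sum_{x\in A}d(x)\Big)^2\ge\frac1{|\ma{H}|}\Big(\frac{n^2S}{r-1}\Big)^2=\frac r{r-1}\cdot\frac{S^2}\rho n^2\ge\frac r{r-1}\rho Sn^2.$$
Together with \eqref{triangles} and Claim \ref{local}, this yields
$$r\rho S\le Q+(r-1)T\le t\Big(\frac1{2(r-2)}+\frac1{r-1}\Big)S+O(\delta)+o(1).$$
Dividing by $r^2(r-1)S$, we get
$$c\le\frac{\rho}{r(r-1)}\le\frac{t(3r-5)}{2r^2(r-1)^2(r-2)}+O(\delta)+o(1).$$
Letting $n\to\infty$ and then $\delta\to0$ contradicts the choice of $c$.

We now prove Claim \ref{local}. For a vertex $z$ and a part $U\in\ma{P}$, let $U_z=\{x\in U:G(z,x)=1\}$. Call $(z,U)$ {\it good} if $|U_z|\ge\delta|U|$ and $|U|\ge\delta n/K$. Then
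\begin{equation}\label{good}
|U_z|\ge\frac{\delta^2n}K\ \text{ for every good }(z,U),\qquad\text{and}\qquad\sum_{(z,U)\text{ not good}}|U_z|\le2\delta n^2.
\end{equation}
Write $d(U)\in[0,1]$ for the value of $d$ on $U$. For $\Phi:V(\ma{H})^2\to\mathbb{R}$ define
$$\Lambda(\Phi)=\sum_{(z,U)\text{ good}}\frac{d(U)}{|U_z|}\sum_{x,x'\in U_z}\ \sum_{y\in A_{zx'}\setminus\{z,x'\}}\Phi(x,y).$$
We estimate each term in the identity $\Lambda(W)=\Lambda(G)-\Lambda(f)-\Lambda(g)$.

\begin{itemize}
\item[$(a)$] If $(z,x,x')$ is not exceptional, then
$$\sum_{y\in A_{zx'}\setminus\{z,x'\}}G(x,y)+\sum_{y\in A_{zx}\setminus\{z,x\}}G(x',y)\le t,$$
since the terms correspond to distinct cross pairs of one bow-tie. By \eqref{good}, the exceptional triples contribute at most $o(n^3)\cdot(r-2)K/(\delta^2n)=o(n^2)$. Symmetrizing in $x$ and $x'$, we obtain
$$\Lambda(G)\le\frac t2\sum_{z,U}d(U)|U_z|+o(n^2)=\Big(\frac t2S+o(1)\Big)n^2.$$

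\item[$(b)$] Since $W(x,y)=W(x',y)$ for $x,x'\in U$,
$$\Lambda(W)=\sum_{(z,U)\text{ good}}\ \sum_{x'\in U_z}\ \sum_{y\in A_{zx'}\setminus\{z,x'\}}d(x')W(x',y).$$
If the first sum ran over all $(z,U)$, then each pair $(x',y)$ with $G(x',y)=1$ would occur $r-2$ times, and the total would be $(r-2)Qn^2$. So by \eqref{good}, $\Lambda(W)\ge(r-2)(Q-2\delta)n^2$.

\item[$(c)$] Fix $x\in U$ and $y$. There are at most $|U|$ choices for $x'$, and then at most $r-2$ choices for $z\in A_{x'y}$. Each has weight at most $1/(\delta|U|)$. Hence $|\Lambda(f)|\le(r-2)\epsilon n^2/\delta\le(r-2)\delta n^2$.

\item[$(d)$] For fixed $(z,U)$ the inner sum in $\Lambda(g)$ has the form $\sum_{x\in U_z}\sum_y\mu(y)g(x,y)$, where $0\le\mu(y)\le r-2$. Its absolute value is at most $(r-2)\epsilon n^2/K^2$. There are at most $nK$ good pairs, so \eqref{good} gives $|\Lambda(g)|\le(r-2)\epsilon n^2/\delta^2=(r-2)\delta n^2$.
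\end{itemize}

Combining $(a)$--$(d)$ and dividing by $(r-2)n^2$ proves the claim, and with it the theorem.
$\hfill\square$

\section{Proof of Theorem \ref{main}}\label{secmain}

\noindent For $r=3$ and $e=4$ the constant in Theorem \ref{upper} equals $1/18$. Together with \eqref{random}, this settles the case $c>1/18$. The rest of this section treats $c<1/18$. We begin with a description of $4$-configurations which is used in both constructions.

\begin{lemma}\label{shape}
The edges of a $4$-configuration in a linear $r$-graph can be named $A,B_1,B_2,B_3$ so that $B_1,B_2,B_3$ meet $A$ in three distinct vertices, and $B_1$ meets each of $B_2$ and $B_3$ outside $A$. In particular, $B_2$ and $B_3$ are bridges of the bow-tie $\{A,B_1\}$.
\end{lemma}

\begin{proof}
Counting degrees inside the configuration, we have $\sum_v(\deg v-1)\ge5$, where the sum is over the vertices it spans. A vertex of degree four would make this sum equal to $3$. If some vertex lies in exactly three edges $B_1,B_2,B_3$, then the sum equals $2+|A\cap(B_1\cup B_2\cup B_3)|$, where $A$ is the fourth edge. So $A$ meets the three edges in distinct vertices, as required.

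Otherwise all degrees are at most two. Then at least five of the six pairs of edges intersect, all in different vertices. Hence two of the edges meet all the others, and we call them $A$ and $B_1$.
\end{proof}

\subsection{Labels and colors}\label{labels}

\noindent Let $\ma{L}$ be a Latin square of order $m$, and fix a linear order on its edges. For distinct $A,B\in\ma{L}$ define $\varepsilon(A,B)\in\F_2$ to be $1$ if $A<B$ and $0$ otherwise. Thus
\begin{equation}\label{antisym}
\varepsilon(A,B)+\varepsilon(B,A)=1.
\end{equation}

For a vertex $v$, let $\Gamma_v$ be the set of $2m$ vertices outside the part of $v$, and let $\ma{L}_v$ be the set of $m$ edges containing $v$. A {\it label} of $v$ is a function
$$\alpha_v:\Gamma_v\cup\binom{\ma{L}_v}2\longrightarrow\F_2.$$
So a label has one bit for each vertex in the other two parts, and one bit for each bow-tie centered at $v$.

A {\it lift} of $v$ is a triple $v^*=(v,\alpha_v,a_v)$, where $\alpha_v$ is a label of $v$ and $a_v\in\Z_s$. The last coordinate serves only to adjust the number of vertices. Each vertex has $s2^{2m+\binom m2}=N/m$ lifts. For lifts of two vertices $u,v$ from different parts, we define the {\it color}
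$$\chi(u^*,v^*)=\alpha_u(v)+\alpha_v(u)\in\F_2.$$
For given $u$ and $v$, exactly half of the pairs of lifts receive each color.

\subsection{Lifting the edges}\label{lifting}

\noindent For every $A\in\ma{L}$ and every $v\in A$, enumerate the members of $\binom{\ma{L}_v\setminus\{A\}}2$ arbitrarily as $P_j(A,v)$, $1\le j\le\binom{m-1}2$.

\begin{definition}\label{lstar}
The vertices of the $3$-graph $\ma{L}^*$ are all the lifts. For $A=\{u,v,w\}\in\ma{L}$, three lifts $u^*,v^*,w^*$ form an edge of $\ma{L}^*$, said to lie {\rm above} $A$, if the following conditions hold.
\begin{itemize}
\item[\rm(i)] $\chi(u^*,v^*)=\chi(v^*,w^*)=\chi(w^*,u^*)$.
\item[\rm(ii)] For every $B=\{u',v',w\}\in\ma{L}_w\setminus\{A\}$, where $u'$ is in the part of $u$ and $v'$ is in the part of $v$,
\begin{equation}\label{wire}
\alpha_u(v')+\alpha_v(u')+\alpha_w(\{A,B\})=\varepsilon(A,B).
\end{equation}
The corresponding equations hold with $u$ or $v$ in the role of $w$.
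\item[\rm(iii)] $\alpha_u(P_j(A,u))+\alpha_v(P_j(A,v))+\alpha_w(P_j(A,w))=0$ for every $j$, and $a_u+a_v+a_w=0$.
\end{itemize}
The {\rm color} of this edge is the common value in {\rm(i)}.
\end{definition}

\begin{lemma}\label{islatin}
$\ma{L}^*$ is a Latin square of order $N$, and each color is used on $N^2/2$ of its edges.
\end{lemma}

\begin{proof}
Let $u^*$ and $v^*$ be lifts of vertices from different parts, and let $A=\{u,v,w\}$ be the edge of $\ma{L}$ containing $u$ and $v$. We show that exactly one lift $w^*$ completes them to an edge.

Condition (i) is equivalent to
$$\alpha_w(u)=\chi(u^*,v^*)+\alpha_u(w)\qquad\text{and}\qquad\alpha_w(v)=\chi(u^*,v^*)+\alpha_v(w).$$
Each equation in (ii) and (iii) contains exactly one coordinate of $w^*$, which is neither $\alpha_w(u)$ nor $\alpha_w(v)$. Conversely, each of the other coordinates of $w^*$ occurs in exactly one such equation:
\begin{itemize}
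\item for $u'\ne u$ in the part of $u$, the bit $\alpha_w(u')$ occurs in the equation of (ii) for the edge $B$ containing $v$ and $u'$;
\item for $v'\ne v$ in the part of $v$, the bit $\alpha_w(v')$ occurs in the equation of (ii) for the edge $B$ containing $u$ and $v'$;
\item for $B\in\ma{L}_w\setminus\{A\}$, the bit $\alpha_w(\{A,B\})$ occurs in the equation of (ii) for $B$;
\item the remaining bits of $\alpha_w$, and the coordinate $a_w$, occur in (iii).
\end{itemize}
So the system has a unique solution $w^*$. The color of the resulting edge is $\chi(u^*,v^*)$, which takes both values equally often.
\end{proof}

\subsection{Establishing the lower bound of $\sigma(3,4)$}\label{counting}

\noindent In a Latin square every bow-tie has exactly two bridges, because two of its four cross pairs lie inside a part. The equations \eqref{wire} were chosen to give the following property.

\begin{claim}\label{opposite}
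If the two edges of a bow-tie in $\ma{L}^*$ lie above distinct edges of $\ma{L}$, then its two bridges have different colors.
\end{claim}

\begin{proof}
Let the two edges be $\{u^*,v^*,w^*\}$ and $\{u'^*,v'^*,w^*\}$, lying above $A=\{u,v,w\}$ and $B=\{u',v',w\}$, where $u$ and $u'$ are in the same part. By \eqref{wire},
\begin{align*}
\alpha_u(v')+\alpha_v(u')+\alpha_w(\{A,B\})&=\varepsilon(A,B),\\
\alpha_{u'}(v)+\alpha_{v'}(u)+\alpha_w(\{A,B\})&=\varepsilon(B,A).
\end{align*}
Adding these equations and using \eqref{antisym} gives $\chi(u^*,v'^*)+\chi(u'^*,v^*)=1$. The two summands are the colors of the bridges.
\end{proof}

\noindent{\it\textbf{Proof of Lemma \ref{latin}.}}
We take $\ma{L}^*$ with the above coloring. By Lemma \ref{shape}, a monochromatic $4$-configuration consists of a bow-tie and its two bridges. By Claim \ref{opposite}, the two edges of this bow-tie lie above the same edge of $\ma{L}$. Each of the $3N$ vertices $w^*$ is in $N/m$ edges above each member of $\ma{L}_w$. So the number of such bow-ties is
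$$3N\cdot m\binom{N/m}2\le\frac{3N^3}{2m}.$$
The other assertions are given by Lemma \ref{islatin}.
$\hfill\square$

\vspace{10pt}

To complete the proof of Theorem \ref{main}, let $n$ be large and put $m=\lfloor\frac12\sqrt{\log_2n}\rfloor$. Then $m2^{2m+\binom m2}\le\sqrt n$, so we can choose $s$ such that $n/3-\sqrt n\le N\le n/3$. One color class from Lemma \ref{latin}, together with $n-3N$ isolated vertices, is an $n$-vertex linear $3$-graph with
$$\frac{N^2}2\ge\frac{n^2}{18}-\frac{n^{3/2}}3$$
edges and $O(n^3/\sqrt{\log n})$ $4$-configurations. This settles the case $c<1/18$.
$\hfill\square$

\section{Proof of Theorem \ref{second}, the lower bound}\label{secsecond}

\noindent The labels in Section \ref{secmain} are arbitrary functions, so each vertex has exponentially many lifts. We now draw the labels from a much smaller space. Testing a sum of many coordinates modulo a number comparable to the length of a code is an idea which also appears in the Ruzsa--Szemer\'edi graphs of Fischer et al.\ \cite{FLNRRS}.

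\subsection{A small invariant space of functions}

\noindent Fix a prime $q\ge r$. Let $D$ be a positive integer, and put $V=\F_q^D$ and $L=4qD$.

\begin{lemma}\label{code}
There are linear maps $\ell_1,\ldots,\ell_L:V\to\F_q$ such that $\wt(h):=|\{j:\ell_j(h)\ne0\}|$ is at least $L/4$ for every nonzero $h\in V$.
\end{lemma}

\begin{proof}
Choose the maps independently and uniformly at random. For $h\ne0$, each $\ell_j(h)$ is nonzero with probability at least $2/3$. By Hoeffding's inequality, $\wt(h)<L/4$ has probability at most $\exp(-L/3)$. The lemma follows since $q^D\exp(-L/3)<1$.
\end{proof}

Fix such maps and a prime $M$ with $2L\le M\le4L$. Then
\begin{equation}\label{gap}
\wt(0)=0,\qquad\text{and}\qquad\frac M{16}\le\wt(h)\le\frac M2\quad\text{for all }h\ne0.
\end{equation}
Let $\ma{W}$ be the $\F_M$-vector space of all functions $V\to\F_M$ of the form
$$h\longmapsto\sum_{j=1}^L\phi_j(\ell_j(h)),\qquad\text{where }\phi_j:\F_q\to\F_M.$$
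The following properties are immediate from the definition.
\begin{itemize}
\item $|\ma{W}|\le M^{qL}=\exp(O(D\log(2D)))$.
\item $\ma{W}$ contains the constant functions and the function $\wt$, read modulo $M$.
\item For $v\in V$ and $\lambda\in\F_q\setminus\{0\}$, the substitution $h\mapsto v+\lambda h$ induces a bijection of $\ma{W}$.
\end{itemize}

\subsection{The hypergraph}

\noindent A {\it type} is a tuple $\tau=(i_1,i_2,i_3;\lambda_1,\lambda_2,\lambda_3)$, where $i_1,i_2,i_3\in[r]$ are distinct and $\lambda_1,\lambda_2,\lambda_3\in\F_q\setminus\{0\}$. Let $\ma{T}$ be the set of types; its size depends only on $r$. For a prime $s>r$, take $r$ vertex parts, each a copy of
$$V\times\ma{W}^{\ma{T}}\times\F_s,$$
and let $N=q^D|\ma{W}|^{|\ma{T}|}s$ be their common size.

\begin{definition}\label{net}
The $r$-partite $r$-graph $\ma{N}$ has one edge for each choice of the parameters
$$u,v\in V,\qquad F_\tau,F'_\tau\in\ma{W}\ \ (\tau\in\ma{T}),\qquad a,a'\in\F_s.$$
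Its vertex in part $i$ is $\big(u+iv,\,(f_{\tau,i})_{\tau\in\ma{T}},\,a+ia'\big)$. Here, for $\tau=(i_1,i_2,i_3;\lambda_1,\lambda_2,\lambda_3)$, the functions $f_{\tau,i}\in\ma{W}$ are defined by the identities
\begin{align*}
f_{\tau,i_1}(v+\lambda_1h)&=(i_2-i_3)\big(F_\tau(h)+i_1F'_\tau(h)\big),\\
f_{\tau,i_2}(v+\lambda_2h)&=(i_3-i_1)\big(F_\tau(h)+i_2F'_\tau(h)\big),\\
f_{\tau,i_3}(v+\lambda_3h)&=(i_1-i_2)\big(F_\tau(h)+i_3F'_\tau(h)\big)+\wt(h)
\end{align*}
in $h\in V$, and by $f_{\tau,i}=F_\tau+iF'_\tau$ for all other $i$. We call $(u,v)$ the {\rm base point} of the edge.
\end{definition}

Since $q,M,s\ge r$, the differences of distinct elements of $[r]$ are invertible in all three fields. Hence any two vertices from different parts determine $(u,v)$, and then all the other parameters. So $\ma{N}$ is linear and has $N^2$ edges. Each vertex lies in $N$ edges, which are divided equally among $q^D$ base points. Adding the three identities in Definition \ref{net}, we see that every edge satisfies
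\begin{equation}\label{sum}
\sum_{j=1}^3f_{\tau,i_j}(v+\lambda_jh)=\wt(h)\qquad\text{for all }\tau\in\ma{T}\text{ and }h\in V.
\end{equation}

Let $J\subseteq\F_M$ consist of the residues of the integers of absolute value at most $M/100$. We define $\ma{H}\subseteq\ma{N}$ to be the set of edges for which
\begin{equation}\label{keep}
f_{\tau,i_j}(v)\in J\qquad\text{for all }\tau=(i_1,i_2,i_3;\lambda_1,\lambda_2,\lambda_3)\in\ma{T}\text{ and }j\in\{1,2,3\}.
\end{equation}

\begin{lemma}\label{dense}
$|\ma{H}|\ge200^{-2|\ma{T}|}N^2$.
\end{lemma}

\begin{proof}
Choose the parameters uniformly at random. As $\ma{W}$ contains the constants, the values $F_\tau(0)$ and $F'_\tau(0)$ are independent and uniform in $\F_M$. Therefore the pairs $(f_{\tau,i_1}(v),f_{\tau,i_2}(v))$, $\tau\in\ma{T}$, are independent and uniform in $\F_M^2$. For each $\tau$, with probability at least $200^{-2}$ both entries are residues of integers of absolute value at most $M/200$. In that case \eqref{sum} with $h=0$ shows that $f_{\tau,i_3}(v)\in J$ as well.
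\end{proof}

\begin{lemma}\label{samebase}
The four edges of any $4$-configuration in $\ma{H}$ have the same base point.
\end{lemma}

\begin{proof}
Name the edges $A,B_1,B_2,B_3$ as in Lemma \ref{shape}, and let $(u,v)$ be the base point of $A$. Suppose that $B_j$ meets $A$ in part $i_j$. Then $i_1,i_2,i_3$ are distinct, and the base point of $B_j$ has the form
$$(u-i_jh_j,\ v+h_j)\qquad\text{for some }h_j\in V.$$
For $j\in\{2,3\}$, the common vertex of $B_1$ and $B_j$ is outside $A$, so it lies in a part $i\notin\{i_1,i_j\}$. Comparing first coordinates in this part gives $(i-i_1)h_1=(i-i_j)h_j$. Consequently there are $h\in V$ and nonzero $\lambda_1,\lambda_2,\lambda_3\in\F_q$ with $h_j=\lambda_jh$ for $j=1,2,3$.

Consider the type $\tau=(i_1,i_2,i_3;\lambda_1,\lambda_2,\lambda_3)$, and let $f_{\tau,i_j}$ be the $\tau$-coordinate of the vertex shared by $A$ and $B_j$. Applying \eqref{keep} to the edge $B_j$ gives $f_{\tau,i_j}(v+\lambda_jh)\in J$. Applying \eqref{sum} to the edge $A$ then gives
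$$\wt(h)\in J+J+J\quad\text{in }\F_M.$$
Since $3/100<1/16$, it follows from \eqref{gap} that $h=0$.
\end{proof}

\subsection{Establishing the lower bound of $\sigma(r,4)$}

\noindent By Lemmas \ref{shape} and \ref{samebase}, every $4$-configuration in $\ma{H}$ consists of a bow-tie whose edges have the same base point, together with two of its at most $(r-1)^2$ bridges. The number of $4$-configurations is therefore at most
$$r^4\cdot rN\cdot q^D\Big(\frac N{q^D}\Big)^2=\frac{r^5N^3}{q^D}.$$

Given a large $n$, take $D=\lfloor\kappa\log n/\log\log n\rfloor$, where $\kappa=\kappa(r)>0$ is small enough that $q^D|\ma{W}|^{|\ma{T}|}\le\sqrt n$. By Bertrand's postulate there is a prime $s>r$ for which $n/(2r)\le N\le n/r$. After adding isolated vertices, $\ma{H}$ has $n$ vertices, $\Omega(n^2)$ edges by Lemma \ref{dense}, and
$$O(n^3/q^D)=n^{3-\Omega(1/\log\log n)}$$
$4$-configurations. This proves the lower bound in Theorem \ref{second}. The upper bound follows from Theorem \ref{upper}.
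$\hfill\square$

\begin{remark}\label{five}
For $r=3$ the same hypergraph shows that $\sigma(3,5)>0$. We first check that no four edges of $\ma{H}$ span at most six vertices. By Lemma \ref{samebase} they would have a common base point. After renaming vertices, the edges with a given base point are solutions of $x+z=2y$ in an abelian group of odd order. Four such edges on six vertices would give $x\ne x'$ and $z\ne z'$ with $x+z=x'+z'$ and $x+z'=x'+z$. Then $2x=2x'$, a contradiction.

Now take five edges on at most eight vertices. If they span eight vertices then one of these has degree one, so in every case four of the edges form a $4$-configuration. This spans exactly seven vertices, and hence the fifth edge contains two of them. By linearity, $\ma{H}$ has at most $\binom72$ times as many $5$-configurations as $4$-configurations.
\end{remark}

{\small
\begin{thebibliography}{99}

\bibitem{AFKS}
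N.~Alon, E.~Fischer, M.~Krivelevich, and M.~Szegedy.
\newblock Efficient testing of large graphs.
\newblock {\em Combinatorica}, 20(4):451--476, 2000.

\bibitem{AS}
N.~Alon and A.~Shapira.
\newblock On an extremal hypergraph problem of Brown, Erd\H{o}s and S\'os.
\newblock {\em Combinatorica}, 26(6):627--645, 2006.

\bibitem{BES}
W.~G. Brown, P.~Erd\H{o}s, and V.~T. S\'os.
\newblock Some extremal problems on $r$-graphs.
\newblock In {\em New directions in the theory of graphs}, pages 53--63. Academic Press, New York, 1973.

\bibitem{CGLS}
D.~Conlon, L.~Gishboliner, Y.~Levanzov, and A.~Shapira.
\newblock A new bound for the Brown--Erd\H{o}s--S\'os problem.
\newblock {\em J. Combin. Theory Ser. B}, 158:1--35, 2023.

\bibitem{DP}
M.~Delcourt and L.~Postle.
\newblock The limit in the $(k+2,k)$-problem of Brown, Erd\H{o}s and S\'os exists for all $k\ge2$.
\newblock {\em Proc. Amer. Math. Soc.}, 152:1881--1891, 2024.

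\bibitem{EFR}
P.~Erd\H{o}s, P.~Frankl, and V.~R\"odl.
\newblock The asymptotic number of graphs not containing a fixed subgraph and a problem for hypergraphs having no exponent.
\newblock {\em Graphs Combin.}, 2(2):113--121, 1986.

\bibitem{ES}
P.~Erd\H{o}s and M.~Simonovits.
\newblock Supersaturated graphs and hypergraphs.
\newblock {\em Combinatorica}, 3(2):181--192, 1983.

\bibitem{FLNRRS}
E.~Fischer, E.~Lehman, I.~Newman, S.~Raskhodnikova, R.~Rubinfeld, and A.~Samorodnitsky.
\newblock Monotonicity testing over general poset domains.
\newblock In {\em Proc. 34th ACM Symposium on Theory of Computing}, pages 474--483, 2002.

\bibitem{FK}
A.~Frieze and R.~Kannan.
\newblock Quick approximation to matrices and applications.
\newblock {\em Combinatorica}, 19(2):175--220, 1999.

\bibitem{GeS}
G.~Ge and C.~Shangguan.
\newblock Sparse hypergraphs: new bounds and constructions.
\newblock {\em J. Combin. Theory Ser. B}, 147:96--132, 2021.

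\bibitem{GS}
L.~Gishboliner and J.~Solymosi.
\newblock A simple counting argument for dense linear hypergraphs.
\newblock {\em arXiv:2606.25931}, 2026.

\bibitem{Glock}
S.~Glock.
\newblock Triple systems with no three triples spanning at most five points.
\newblock {\em Bull. London Math. Soc.}, 51:230--236, 2019.

\bibitem{GJKKLP}
S.~Glock, F.~Joos, J.~Kim, M.~K\"uhn, L.~Lichev, and O.~Pikhurko.
\newblock On the $(6,4)$-problem of Brown, Erd\H{o}s, and S\'os.
\newblock {\em Proc. Amer. Math. Soc. Ser. B}, 11:173--186, 2024.

\bibitem{KL}
P.~Keevash and J.~Long.
\newblock The Brown--Erd\H{o}s--S\'os conjecture for hypergraphs of large uniformity.
\newblock {\em arXiv:2007.14824}, 2020.

\bibitem{KSW}
X.~Kong, C.~Shangguan, and X.~Wang.
\newblock A near-quadratic lower bound for the Brown--Erd\H{o}s--S\'os $(9,6)$-problem.
\newblock {\em arXiv:2611.05261}, 2026.

\bibitem{NRS}
B.~Nagle, V.~R\"odl, and M.~Schacht.
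\newblock Extremal hypergraph problems and the regularity method.
\newblock In {\em Topics in discrete mathematics}, pages 247--278. Springer, Berlin, 2006.

\bibitem{NST}
R.~Nenadov, B.~Sudakov, and M.~Tyomkyn.
\newblock Proof of the Brown--Erd\H{o}s--S\'os conjecture in groups.
\newblock {\em Math. Proc. Cambridge Philos. Soc.}, 169(2):323--333, 2020.

\bibitem{RS}
I.~Z. Ruzsa and E.~Szemer\'edi.
\newblock Triple systems with no six points carrying three triangles.
\newblock In {\em Combinatorics (Keszthely, 1976), Vol. II}, pages 939--945. North-Holland, Amsterdam, 1978.

\bibitem{SaT}
G.~Santos and M.~Tyomkyn.
\newblock The Brown--Erd\H{o}s--S\'os conjecture in dense triple systems.
\newblock {\em arXiv:2508.09841}, 2025.

\bibitem{Shangguan}
C.~Shangguan.
\newblock Degenerate Tur\'an densities of sparse hypergraphs II: a solution to the Brown--Erd\H{o}s--S\'os problem for every uniformity.
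\newblock {\em SIAM J. Discrete Math.}, 37(3):1920--1929, 2023.

\bibitem{ST}
C.~Shangguan and I.~Tamo.
\newblock Degenerate Tur\'an densities of sparse hypergraphs.
\newblock {\em J. Combin. Theory Ser. A}, 173:105228, 2020.

\bibitem{ShT}
A.~Shapira and M.~Tyomkyn.
\newblock A Ramsey variant of the Brown--Erd\H{o}s--S\'os conjecture.
\newblock {\em Bull. London Math. Soc.}, 53(5):1453--1469, 2021.

\bibitem{Solymosi}
J.~Solymosi.
\newblock The $(7,4)$-conjecture in finite groups.
\newblock {\em Combin. Probab. Comput.}, 24(4):680--686, 2015.

\end{thebibliography}
}
\end{document}
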